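\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Open manifolds with uniformly positive isotropic curvature and quadratic curvature growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete noncompact manifold of dimension $n\geq 5$ whose isotropic curvature is at least $1$ and whose scalar curvature is at most $\varepsilon(n)d^2$ at large distance $d$ from a point. We show that $M$ is diffeomorphic to a possibly infinite connected sum of quotients of $\Sp^n$ and $\Sp^{n-1}\times\R$. Nothing is assumed about the injectivity radius. This extends a theorem of Huang, which requires $n\geq 12$ and bounded geometry. The growth condition is sharp up to the value of $\varepsilon(n)$. The main tool is a Ricci flow with surgery on closed orbifolds whose isotropic curvature may be slightly negative.
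\end{abstract}

\section{Introduction}

Huang \cite{Hu} classified the complete noncompact manifolds of dimension $n\geq 12$ with uniformly positive isotropic curvature and bounded geometry, building on Brendle \cite{B19} and on his own treatment of the compact case \cite{Hu22}, \cite{Hu23}. Brendle's pinching estimates have since been extended by Chen \cite{Ch}, by Cho \cite{Cho}, and finally to all $n\geq 5$ by Brendle and Tsiamis \cite{BT}. This lowers the dimension but leaves the assumption of bounded geometry in place. For $3$-manifolds with uniformly positive scalar curvature, the corresponding assumption in \cite{BBM} is known to be superfluous; see \cite{BGS} and the references there. Here we determine how much of it is needed for isotropic curvature.

Let $\sigma=\sigma(\Rm)$ be the minimum of
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}
\]
over orthonormal four-frames, so that positive isotropic curvature (PIC) means $\sigma>0$. We write $R$ for the scalar curvature and $d$ for the distance from a base point of the connected manifold $M$. Call a manifold \emph{elementary} if it is a quotient of the round $\Sp^n$ or $\Sp^{n-1}\times\R$ by a discrete group of isometries acting freely. Connected sums are taken along a countable graph, with loops and multiple edges allowed, as in \cite{Hu}. The balls removed from each summand form a locally finite family.

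The main theorem is the following.

\begin{thm}\label{t1}
For each $n\geq 5$ there is $\varepsilon(n)>0$ with the following property. Let $(M,g)$ be a complete noncompact $n$-manifold with $\sigma\geq\sigma_0>0$ and
\[
\limsup_{d\to\infty}R/d^{2}\leq\varepsilon(n)\,\sigma_0^2 .
\]
Then $M$ is diffeomorphic to a possibly infinite connected sum of elementary manifolds.
\end{thm}

\noindent (Every noncompact sum of this kind carries such a metric; see the final remark. So, unlike in \cite{Hu}, infinitely many different summands can occur.)

Theorem \ref{t1} is the case $\alpha=1$ of a more general statement, in which $\sigma$ may decay. For instance, if $R$ is bounded, then $\sigma\geq N/d$ with $N$ large suffices.

\begin{thm}\label{t2}
For $n\geq 5$ and $\alpha\geq 0$ there is $N=N(n,\alpha)$ such that the conclusion of Theorem \ref{t1} holds for every complete noncompact PIC $n$-manifold which satisfies
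\[
R\leq d^{2\alpha}\qquad\text{and}\qquad\sigma\geq Nd^{\alpha-1}
\]
outside a compact set.
\end{thm}

The growth condition cannot be dropped. For $\alpha>0$, only the constants in these theorems can be improved.

\begin{thm}\label{t3}
For $n\geq5$ and $\alpha>0$, the manifold $\R^2\times\Sp^{n-2}$ has a complete metric with $R\leq C(1+d)^{2\alpha}$ and $\sigma\geq C^{-1}(1+d)^{\alpha-1}$ for some $C$. It is not a connected sum of elementary manifolds.
\end{thm}

\noindent (These metrics are complete versions of the conformal products used by Chow and Wang \cite{CW}. Compare also Pacard \cite{Pa} for $n=4$.) We do not find the best constants.

We do not run the Ricci flow on $M$ itself. We expand $M$ conformally far from a given compact set and close it up arbitrarily. This destroys PIC, but only where the curvature is polynomially small. The main work is to prove a pinching estimate with polynomial constants which tolerates this, and to construct a flow with surgery, since those of \cite{B19} and \cite{Hu22} require PIC everywhere. The flow splits off a closed PIC orbifold containing the compact set. To this orbifold we apply the compact classification. All our orbifolds have at most isolated singularities.

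\begin{thm}[Huang; Brendle--Tsiamis]\label{compact}
A closed connected PIC orbifold of dimension $n\geq5$ is a finite orbifold connected sum of spherical orbifolds.
\end{thm}

\noindent For $n\geq 12$ this is Theorem 1.7 in \cite{Hu23}. As is pointed out there, the dimension enters only through the pinching estimate, which \cite{BT} supplies for $n\geq5$.

Section 2 contains the pinching estimate and Section 3 the construction of the flow. In Section 4 we separate a compact set from infinity. Section 5 completes the proofs. For comparison geometry, compactness and Ricci flow on orbifolds we refer to \cite{KL}. We use the norm $|\Rm|=\max|\sec|$, and write $I$ and $\Cyl$ for the curvature tensors of the unit sphere and the unit cylinder.

\section{Curvature pinching}

Let $Q(S)=S^2+S^\#$ be the right side of Hamilton's ODE, normalized as in \cite{B19}. In this section $c,C$ depend only on $n\geq 5$. If $\sigma(S)\geq0$, then the following hold (see \cite{B10}, Chapter 7, and \cite{BT}, Lemma 2.1):
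\begin{itemize}
\item $|S|\leq C\,\scal(S)$ and $\Ric(S)\leq\frac12\scal(S)$;
\item $\Ric(S)$ has nonnegative trace on each $3$-plane;
\item $S^\#$ has nonnegative isotropic curvature on each frame on which that of $S$ vanishes.
\end{itemize}

We also need Theorem 1.2 in \cite{BT}. It gives a continuous family $\hat C(s)$, $0<s<B$, of closed convex $O(n)$-invariant cones, transversally invariant under the ODE, with two properties. First, for small $\theta>0$ there is $s_0$ such that, for all $N_0>0$, the inequalities $\sigma(S)\geq8\theta\,\scal(S)$ and $\Ric(S)_{11}+\Ric(S)_{22}\geq\theta\,\scal(S)-N_0$ (for all two-frames) imply $S+2N_0I\in\hat C(s_0)$. Second, as $s\to B$, every $S\in\hat C(s)$ becomes weakly PIC1 after adding $o(1)\,\scal(S)I$.

\begin{prop}[cf. Theorems 1.2 and 2.1 in \cite{B19}]\label{pinch}
There are $m=m(n)$ and a convex $O(n)$-invariant cone $\mathcal C$, containing $\Cyl$ and a neighborhood of $I$, with the following property. For $L\geq m$ and $0<\nu\leq L^{-m}$ there is a closed family $\mathcal F_t$, $t\in[0,1]$, of convex $O(n)$-invariant sets containing $\mathcal C$, invariant under Hamilton's ODE, such that:

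(a) $\mathcal F_0$ contains every $\Rm$ with $|\Rm|\leq L$ for which $\sigma\geq|\Rm|/L$ or $|\Rm|\leq\nu/m$;

(b) on $\mathcal F_t$ we have $\sigma\geq L^{-m}|\Rm|-m\nu$ and $R\geq-m\nu$;

(c) on $\mathcal F_t$ the tensor $\Rm+\Phi(|\Rm|)I$ is weakly PIC1, for an increasing function $\Phi$ with $\Phi(s)/s\to0$ as $s\to\infty$.
\end{prop}

\noindent{\bf Proof}. We use the B\"ohm--Wilking maps \cite{BW}
\[
\ell_\beta(S)=S+\beta\,\Ric\owedge\id+\tfrac{n-2}{2n}\beta^2\,\scal\ \id\owedge\id .
\]
If $\Ric_0$ denotes the traceless Ricci tensor of $S$, then $D_\beta=\ell_\beta^{-1}Q\ell_\beta-Q$ satisfies
\begin{align*}
D_\beta(S)&=(2\beta+(n-2)\beta^2)\Ric\owedge\Ric+2\beta^2\Ric_0^2\owedge\id\\
&\qquad+(\tfrac2n+O(\beta))\beta^2|\Ric_0|^2\,\id\owedge\id,\\
\Ric(D_\beta(S))&=-4\beta\,\Ric^2+4\beta\,\scal\,\Ric+O(\beta^2|S|^2).
\end{align*}
Put
\[
k(t)=(L^{-2}+t/4)^{-1},\qquad b(t)=L^{-3}(k(t)/L^2)^{36},\qquad b_*=b(1)/2 .
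\]
Thus $k\geq1$, $k'=-k^2/4$, $b'=-9kb$ and $b_*\geq L^{-76}$. Fix a small $\epsilon=\epsilon(n)$ and then a large $m$, so that $\nu\ll b_*^2$. Let $P=\Rm+\nu e^tI$ and $S_\beta=\ell_\beta^{-1}(P)$. Define a convex set $\mathcal G_t$ by requiring, in all orthonormal frames,

\smallskip
(i) $\sigma(S_\beta)\geq0$ for $b_*\leq\beta\leq b(t)$;

(ii) $\Ric(S_b)_{11}+\Ric(S_b)_{22}+\epsilon b\,\scal(S_b)+k\geq0$, where $b=b(t)$;

(iii) $P_{1313}+P_{1414}+P_{2323}+P_{2424}\geq L^{-3/2}(\pm P_{1313}-\epsilon\,\scal(P))$.
\smallskip

\noindent The tensors in (a) have $\sigma(P)\geq|P|/L$ at $t=0$, so they lie in $\mathcal G_0$. Condition (i) gives $\sigma(P)\geq cb^2|P|$, which implies (b).

Along the ODE we have $P'=Q(P)+O(\nu|P|)+\tilde\nu I$ with $\tilde\nu\geq\nu$. To prove that $\mathcal G_t$ is invariant, we show that an inequality which is attained at a point of $\mathcal G_t$ has positive time derivative there. In (i) and (iii) the last two terms of $P'$ contribute at least $\nu-C\nu|P|^2$. So in those cases it is enough that the other terms contribute $cb_*^2|P|^2$.

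\emph{Equality in (iii).} Here $|P_{1313}|\geq\epsilon\,\scal(P)$, and the left side of (iii) is at most $L^{-3/2}|P|$. If it were zero, both frames $(e_1,e_2,e_3,\pm e_4)$ would have zero isotropic curvature, and the same sum for $Q(P)$ would be at least $2P_{1313}^2$. By compactness that sum is at least $c|P|^2$ for large $L$. The contribution of $Q(P)$ to the right side is only $O(L^{-3/2}|P|^2)$.

\emph{Equality in (i).} Let $S=S_\beta$, and evaluate all tensors on a frame where $S$ has zero isotropic curvature. Then $Q(S)\geq0$. Let $x\leq y$ be the eigenvalues of the Hermitian matrix of $\Ric(S)$ on $e_1+ie_2,\ e_3+ie_4$, and let $s=x+y$. Then $\Ric\owedge\Ric=2xy$. The numbers $x,y$ are the traces of $\Ric(S)$ on two orthogonal $2$-planes, so $2x+y\geq0$. Hence $x_-:=\max(-x,0)\leq s$ and $0\leq y\leq2s$. Since either $|\Ric_0|\geq c|S|$ or $xy\geq c|S|^2$, we get
\[
D_\beta(S)\geq c\beta^2|S|^2-9\beta sx_- .
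\]
Also $|\partial_\beta S_\beta+2s|\leq C_0\beta|S|$ with $C_0=C_0(n)$.

If $\beta<b(t)$, then $\partial_\beta S_\beta\geq0$ by (i). So $s\leq C_0\beta|S|$ and $D_\beta(S)\geq c\beta^2|S|^2$, as required. If $\beta=b(t)$, then $\partial_\beta S_\beta\leq0$, and the derivative contains the extra term $9kb|\partial_\beta S_\beta|$. When $s\leq C_0b|S|$ we conclude as before. Otherwise the extra term is at least $9kbs$, while $x_-\leq k+\epsilon b\,\scal(S)$ by (ii). The total is at least $(c-C\epsilon)b^2|S|^2$.

\emph{Equality in (ii).} Let $S=S_b$. Take an eigenbasis of $\Ric(S)$ with eigenvalues $\lambda_p$, the two smallest being $\lambda_1\leq\lambda_2$. Put $u=\lambda_1+\lambda_2\leq-k$ and $\gamma=\lambda_2-\lambda_1$. For $p\geq3$ put $m_p=S_{1p1p}+S_{2p2p}$ and $w_p=\lambda_p-u/2\geq\gamma/2$, and let $m_3$ be the smallest $m_p$. The contribution of $Q(S)$ to $u'$ is $u^2+2\sum m_pw_p$. After absorbing errors $O(b|S||u|+b^2|S|^2)$, we find that the derivative of (ii) is at least
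\begin{equation}\label{two}
\tfrac14u^2+\epsilon b|\Ric(S)|^2+2\sum_{p\geq3}m_pw_p-2b\gamma^2 .
\end{equation}
We have $m_3+m_p\geq0$ for $p\geq4$, and
\[
\sum_{p\geq4}w_p-w_3=\scal(S)-2\lambda_3-\tfrac{n-2}2u\geq0 .
\]
Whatever the sign of $m_3$, it follows that $2\sum m_pw_p\geq\gamma\max_{p\geq4}(m_3+m_p)$. So \eqref{two} is positive if $2\gamma^2\leq\epsilon|\Ric(S)|^2$. Otherwise, as $\gamma=\sum_{p\geq3}(S_{2p2p}-S_{1p1p})$, some $|P_{ipip}|$ with $i\leq2<p$ is at least $c\sqrt\epsilon\,\scal(P)\geq2\epsilon\,\scal(P)$. Then (iii) gives
\[
\max_{p\geq4}(m_3+m_p)\geq\epsilon L^{-3/2}\scal(P)-Cb|S|\geq2b\gamma,
\]
and \eqref{two} is again positive.

It remains to arrange (c). The ray through $\Cyl$ is fixed by the ODE, so it never lies in $\partial\hat C(s)$. By continuity it lies in every $\hat C(s)$. The span of $\bigcap_s\hat C(s)$ is an $O(n)$-module which contains $\Cyl$ and is preserved by $Q$. It therefore contains the scalar, Ricci and Weyl summands. So $\bigcap_s\hat C(s)$ has an interior point, and averaging shows that $I$ is one. Let $\mathcal C$ be generated by the orbit of $\Cyl$ and a small ball around $I$. Then $\mathcal C\subset\hat C(s)\cap\mathcal G_t$.

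By (i) and (ii), $P$ satisfies the two inequalities in the theorem quoted from \cite{BT}, for some $\theta$ and $N_0$. Hence $\mathcal G_t\subset\hat C(s_0)-N_1I$ for all large $N_1$. Following \cite{BW} and \cite{B19}, put
\[
\mathcal F_t=\mathcal G_t\cap\bigcap_{j\geq1}\big(\hat C(s_j)-2^jN_1I\big),
\]
where $s_j$ increases to $B$ in small steps. By transversality, $Q$ points into the $j$-th set wherever $|\Rm|/(2^jN_1)$ is large. Elsewhere the previous condition implies the $j$-th one strictly, by continuity of the cones. Both statements are uniform for $s_j$ in a compact interval, so $\mathcal F_t$ is invariant. It satisfies (c), and (a) still holds if $N_1$ is large. \hfill$\Box$

\section{Existence of $(h,\delta)$-surgical solutions}

Fix $L,\nu,\mathcal F_t$ as above and a closed manifold $(X,g_0)$ with curvature in $\mathcal F_0$. We follow Hamilton \cite{H97} and Perelman \cite{P1}, \cite{P2}, and operate before the curvature blows up, as in \cite{BBM}. We shall not need the topology of the discarded components, and this lets us do without canonical neighborhoods. Constants $\Gamma_0,\Lambda,\delta^{-1},D,h^{-1}$ will be chosen large, in this order.

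\medskip
\noindent{\bf Definition}. A \emph{$\delta$-neck} at time $t$ is a region $\Sp^{n-1}/\Gamma\times[-\delta^{-1},\delta^{-1}]$ with $|\Gamma|\leq\Gamma_0$, untouched by surgery during $[t-h^2/\delta,t]$, on which $h^{-2}g(t+h^2s)$ is $\delta$-close in $C^{[1/\delta]}$ to $dz^2+(1-2(n-2)s)g_{\Sp^{n-1}}$ for $-\delta^{-1}\leq s\leq0$.
\medskip

Fix a smooth function $\xi$ with $\xi=0$ for $z\leq0$, $\xi=e^{-1/z}$ for small $z>0$, $0<\xi'\leq1$ for $z>0$, and $\xi'=1$ for large $z$. Let $f(z)=\int_0^z\tanh\xi$. We arrange that $f(z_1-2)\geq2$ and $f'(z_1)\leq\frac12$ for some $z_1$. Let $\bar g$ be the unit cylinder metric. The metric $e^{-2f}\bar g$ on $\Sp^{n-1}/\Gamma\times[0,\infty)$ is completed by one point, the \emph{tip}, near which it is round. Its curvature is
\begin{equation}\label{cap}
e^{2f}\big((1-f'^2-f'')\,\Cyl+f''I\big).
\end{equation}
Both coefficients are nonnegative, and their sum $e^{2f}(1-f'^2)$ is nondecreasing.

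We describe a \emph{cut} in units where $h=1$. Remove from a $\delta$-neck a central section of a fixed large length, depending only on $n$. At each of its two ends let $z$ be the coordinate which vanishes there and increases into the section. Attach there the \emph{cap} $\{z\geq0\}$ with metric $e^{-2f}(\zeta g+(1-\zeta)\bar g)$, where $\zeta(z)$ is a cutoff equal to $1$ for $z\leq z_1$ and to $0$ for $z\geq z_1+1$. If the section is long enough, the volume drops by at least $h^n/\Gamma_0$.

\medskip
\noindent{\bf Definition}. An \emph{$(h,\delta)$-surgical solution} starts from $(X,g_0)$, lasts for time at most $1$, and is a finite succession of smooth orbifold Ricci flows, cuts, and removals of components.
\medskip

We carry along a function $\varphi$, with initial value $\varphi_0$, which solves $\partial_t\varphi=\Delta\varphi$. On a new cap we set $\varphi_+=\zeta\varphi+(1-\zeta)\varphi(x_0)$, where $x_0$ is a central point of the neck.

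\begin{lem}\label{basic}
For small $\delta$ and $h$ the following hold.

(a) The curvature at time $t$ lies in $\mathcal F_t$.

(b) On a new cap, $R_+\geq R$ where $z\leq z_1$. Where $z\geq z_1$, $R_+$ exceeds all values of $R$ on the neck.

(c) If $|\nabla\varphi_0|\leq c_0$, for a suitable $c_0(n)>0$, then $|\nabla\varphi|\leq1$ at all times.
\end{lem}

\noindent{\bf Proof}. Smooth flows preserve (a) by the maximum principle \cite{CL}. Consider a cut, with $h=1$. Since $f,f'=o(f'')$ as $z\to0$, and $dz^2\owedge\bar g=I-\Cyl$, we have
\[
\Rm_+=(1-f'')\Rm+f''(I+o(1))\qquad\text{as } z,\delta\to0 .
\]
By convexity this gives (a) and (b) for $z$ below some $z_*>0$. For $z\geq z_*$, the tensor $\Rm_+$ is $O(\delta)$-close to \eqref{cap}. The latter stays in a compact subset of the interior of $\mathcal C$, on which the scalar curvature is larger than that of $\Cyl$.

For (c), choose $C_1(n)$ such that $|\nabla\varphi_+|^2$ is at most $C_1/2$ times the maximum of $|\nabla\varphi|^2$ on the removed section. Let $c_0^{-2}=1+C_1$. We claim that
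\[
c_0^{-2}|\nabla\varphi|^2\leq1+C_1\min(h^2(R+1),1).
\]
Smooth flows preserve this, since the left side is a subsolution of the heat equation and the right side a supersolution. On a neck at $s=-1/\delta$ the right side is at most $\frac32$. Comparison on the neck with $\frac32+(1+C_1)\delta^2(z^2+C(s+\delta^{-1}))$ then shows that the left side is at most $2$ on the removed section. So it is at most $C_1$ on the caps, where $h^2R\geq1$. \hfill$\Box$

\medskip
Let $E(v)=\int(4|\nabla v|^2+Rv^2)$. For $\int v^2=1$, Perelman's entropy is
\[
W(v,\tau)=\tau E(v)-\int v^2\log v^2-n-\tfrac n2\log4\pi\tau,
\]
and $\mu(g,\tau)$ is its infimum. Assume $|\nabla\varphi_0|\leq c_0$. For constants $0\leq\eta\leq1\leq A$, the function
\[
\psi=\eta+Ae^t/\cosh\varphi
\]
is a supersolution of the heat equation, and $0\leq\psi\leq4A$. For the rest of this section we assume that at $t=0$
\begin{equation}\label{init}
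W(v,\tau)+\int\psi v^2\geq0\qquad\text{for all } v \text{ and } 0<\tau\leq2 .
\end{equation}
Put $\Gamma_0=e^{5A}$. Logarithmic Sobolev inequalities under surgery were studied by Zhang \cite{Z} and Ye \cite{Y}. We need one whose total loss is small however many cuts are made.

\begin{prop}\label{ent}
If $\Lambda$ is large in terms of $n$ and $A$, then at all times
\[
W(v,\tau)+\int\psi v^2\geq-C(n)(\Lambda^{-1}+\nu)\qquad\text{for }\Lambda h^2\leq\tau\leq1 .
\]
\end{prop}

\noindent{\bf Proof}. Let $\tau$ decrease at unit speed along the flow, ending at the given value. While $\tau\in[\tau_j,2\tau_j]$, where $\tau_j=2^j\Lambda h^2$, put $\epsilon=(h^2/\tau_j)(4\pi\tau_j)^{-n/4}$ and
\[
J_\epsilon(v)=\tau E(v)+\int\big(p-\log(v^2+\epsilon^2)\big)v^2,\qquad p=\psi+a-n-\tfrac n2\log4\pi\tau .
\]
Here $a\in[0,1]$ records the loss so far. We write $J_\epsilon\geq0$ if this holds for all $v\geq0$ with $\int v^2=1$. Clearly $J_\epsilon\geq0$ implies $J_0\geq0$.

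\emph{Step 1. If $J_0\geq0$, then $J_\epsilon\geq-C(h^2/\tau_j+\nu\tau_j)$.} Put $w=(v-\epsilon)_+$, so that $\tau E(w)\leq\tau E(v)+C\nu\tau_j$. Rescale so that $4\pi\tau_j=1$. Then $p\geq-2n$, and $\epsilon$ becomes $2^{-j}/\Lambda$. Let $G(s)=(p-\log s)s$. As $\int w^2\leq1$, the hypothesis gives $\tau E(w)+\int G(w^2)\geq0$. So it suffices to show
\[
G(w^2)\leq\big(p-\log(v^2+\epsilon^2)+C\epsilon\big)v^2 .
\]
This is clear where $v\leq\epsilon$. Elsewhere we use $v^2\log(1+\epsilon^2/v^2)\leq\epsilon^2\leq v^2-w^2\leq2\epsilon v$ and
\[
G(v^2)-G(w^2)\geq(v^2-w^2)(-2n-1-\log v^2).
\]
The last expression is at least $\epsilon^2$ if $v\leq e^{-n-1}$, and at least $\epsilon^2-C\epsilon v^2$ otherwise.

\emph{Step 2. Along a smooth flow $\inf J_\epsilon$ decreases at rate at most $m\nu$.} Let $u=v^2$ solve the conjugate heat equation. Then $E'\geq\frac2nE^2$ by \cite{P1}, and $\int\psi u$ is nondecreasing. The function $H(u)=-u\log(u+\epsilon^2)$ satisfies $uH''\geq-1$ and $-u\leq uH'-H\leq0$. Therefore
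\[
\frac d{dt}\int H(u)=\int\big(H''|\nabla u|^2+R(uH'-H)\big)\geq-E-m\nu .
\]
Hence $J_\epsilon'\geq\frac{2\tau}n(E-\frac n{2\tau})^2-m\nu$.

\emph{Step 3. A cut preserves $J_\epsilon\geq0$.} Let $h=1$, so that $\tau\geq\Lambda$ and $|p|+|\log\epsilon|\leq C(A+\log\tau)$. Let $v$ be a normalized function after the cut. Extend $f$ by zero off the caps, and put $\bar f=\min(f,1)$. Let $\chi$ be a cutoff which is $1$ off the caps and for $z\leq z_1-2$, is $0$ for $z\geq z_1$, and has $|\nabla\chi|_g\leq1$. We regard $w=\chi e^{-(n-1)f/2}v$ as a function before the cut. The conformal change formula for $R$ and an integration by parts give
\[
E(w)=\int e^{-f}\big(4|\nabla(\chi v)|^2_++R_+\chi^2v^2\big)dV_+-(n-1)\int|\nabla f|^2w^2\,dV .
\]
Where $\nabla\chi\neq0$ we have $f\geq2$ and $R_+\geq8e^{2f}\geq8|\nabla\chi|_+^2$. It follows that
\[
E(v)-E(w)\geq cT,\qquad T:=\int\bar f\,(|\nabla v|_+^2+v^2)\,dV_+ .
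\]
Next, $w^2dV=\chi^2e^fv^2dV_+$ and $|\chi^2e^f-1|\leq C\bar f$, and
\[
-\log(w^2+\epsilon^2)\leq-\log(v^2+\epsilon^2)-\log(\chi^2e^{-(n-1)f}).
\]
The function $p$ is unchanged where $\chi>0$. So the remaining terms of $J_\epsilon(w)$ exceed those of $J_\epsilon(v)$ by at most
\[
C(A+\log\tau)T+\int_{z\geq z_1-2}v^2\log(1+v^2)\,dV_+ .
\]
The last integral is at most $C(\Gamma_0)T$, by $\log(1+v^2)\leq Cv^{4/n}$ and the Sobolev inequality on that part of the caps. Finally, normalizing $w$ gives $J_\epsilon(w)\geq-\|w\|_2^2\log_+\|w\|_2^2\geq-CT$. Thus
\[
J_\epsilon(v)\geq\big(c\tau-C(A+\log\tau)-C(\Gamma_0)\big)T\geq0 .
\]

Removing components does no harm. Step 1 is used once for each $j$, so the losses add up to at most $C(\Lambda^{-1}+\nu)$. \hfill$\Box$

\medskip
We record two consequences. Let $r(x)$ be the supremum of the radii $r$ for which $|\Rm|\leq r^{-2}$ on $B(x,r)$ in the given time slice. This function is $1$-Lipschitz. The usual test function, with $\tau=\Lambda h^2$, shows that
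\begin{equation}\label{nc}
\vol B(x,h)\geq\kappa h^n\quad\text{if } r(x)\geq h,\qquad\kappa=\kappa(n,A,\Lambda)>0 .
\end{equation}
Secondly, the shrinking cylinder has negative entropy. Take a neck at $s=\frac1{2(n-2)}-\Lambda$, and let $v$ be a truncated Gaussian in $z$. If $\delta$ is small in terms of $\Lambda$, then
\begin{equation}\label{cyl}
W(v,\Lambda h^2)\leq-c(n)-\log|\Gamma| .
\end{equation}
In particular, a region which satisfies the other conditions for a $\delta$-neck automatically has $|\Gamma|\leq\Gamma_0$.

\begin{lem}[cf. Corollary 11.6 in \cite{P1}]\label{vol}
Rescale so that $h=1$, and suppose that $\Ric\geq-1$ at all times. Let $t\geq2$, $\vol B(x,t,1)\geq w$ and $U=B(x,t,a)$. Then $|\nabla^j\Rm|\leq C$ on $U$ for $j\leq5$, at time $t$ and at all times $t'$ with $|t'-t|\leq1/C$ such that $U$ is untouched between $t$ and $t'$. Here $C$ depends only on $w,a,n,L$ and $\Phi$.
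\end{lem}

\noindent{\bf Proof}. Suppose that for $t_1<t'\leq t$, where $t-t_1\leq1$, the balls $B(x,t',10)$ are untouched and $\vol B(x,t',1)\geq w'$. We claim that
\begin{equation}\label{ct}
|\Rm|\leq C(w')/(t'-t_1)\qquad\text{on } B(x,t',5).
\end{equation}
If not, point selection (\cite{P1}, 11.6; \cite{ST}, Lemma 5.1) and volume comparison give a complete nonflat ancient solution with bounded curvature and Euclidean volume growth. It is weakly PIC1 and has $\sigma\geq L^{-m}|\Rm|$. By the maximum principle argument of Lemma 4.2 in \cite{BCW} it is weakly PIC2, so it is a noncompact orbifold $\kappa$-solution. By Proposition 2.1 in \cite{Hu}, such a solution contains $\epsilon$-necks for every $\epsilon>0$. This contradicts Euclidean volume growth.

Choose $w'=w'(n,w)$ with $\vol B(x,t,\frac12)\geq4w'$, and then a small $s_0$. Go back from $t$ until, at a time $t_1$, one of three things happens: $\vol B(x,t_1,1)=w'$; or $t_1=t-s_0$; or a cap is created which meets $B(x,t_1,10)$. By \eqref{ct} and Lemma 8.3(b) in \cite{P1} we have $B(x,t,\frac12)\subset B(x,t_1,1)$. Since $R\geq-n$, the first case cannot occur. In the second case \eqref{ct} and Shi's estimates bound $|\nabla^j\Rm|(x,t)$. In the third case the curvature and its derivatives are bounded on $B(x,t_1,10)$, by the definition of a cut. Then \eqref{ct} and Theorem 3.1 in \cite{C} bound the curvature near $x$ on $[t_1,t]$, and Shi's estimates with initial bounds (\cite{MT}, Theorem 3.29) apply.

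We have shown that a lower bound for the volume of a unit ball bounds $|\nabla^j\Rm|$ at its center. As long as the metric on $U$ is within a factor $2$ of $g(t)$, unit balls centered in $U$ have volume at least $c(w,a)$. So the curvature on $U$ stays bounded, and the lemma follows by continuity. \hfill$\Box$

\medskip
A manifold is \emph{PIC1 pinched} if $R\geq0$ and $\Rm-\theta RI$ is weakly PIC1 for a constant $\theta>0$. We need three known facts in dimensions at least $4$. For flows, $\theta$ is independent of time.

\smallskip
(P1) A complete PIC1 pinched manifold is flat or compact \cite{DL}.

(P2) Consider a PIC1 pinched Ricci flow on a connected noncompact manifold, with $B(x,t,1)$ relatively compact for $t\in[0,T]$. Then $|\Rm|(x,t)\leq C/t$ for $t\leq\min(T,1/C)$, where $C$ depends only on $\theta$ and the dimension. This is the local curvature estimate of \cite{LT}.

(P3) A compact nonflat PIC1 pinched ancient solution has constant sectional curvature \cite{BHS}.

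\begin{prop}[cf. Lemma 4.3 in \cite{P2}]\label{neck}
The following holds if $D$ is large and then $h$ is small. Suppose that $|\Rm|\leq2D^2h^{-2}$ so far, and that a component of the present time slice contains points $x,x'$ with $r(x)\leq h/D$ and $r(x')\geq Dh$. Then it contains a $\delta$-neck.
\end{prop}

\noindent{\bf Proof}. Otherwise take counterexamples with $D_i\to\infty$ and with $h_i\to0$ so fast that $h_i^2\Phi(2D_i^2h_i^{-2})\to0$. The present time is at least $c/L$. Rescale so that $h_i=1$, and call the present time $0$. The flows then extend arbitrarily far back, and their limits are weakly PIC1 with $\sigma\geq L^{-m}|\Rm|$.

We first note that a cap stays visible for a definite time $s_1>0$, unless its component is removed. A neck which is cut within time $1$ after the creation of a cap is disjoint from that cap, so the later cut is far from it. Apply Lemma \ref{vol} to a ball around the tip containing the cap. For time $s_1$ the cap keeps bounded diameter, and the sectional curvatures at its tip stay above a positive constant.

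Choose $y_i$ with $r(y_i)=1$ on a minimizing geodesic from $x_i$ to $x_i'$. By \eqref{nc} and Lemma \ref{vol}, the curvature and five of its derivatives are bounded at bounded distance from $y_i$. So $x_i$ and $x_i'$ both go to infinity. A subsequence of the slices converges to a complete nonflat orbifold with $\Ric\geq0$ which contains a line. By the splitting theorem \cite{BZ} it is $Z\times\R$, and $Z$ is a manifold because singularities are isolated. A product has no point of positive curvature. So for large $i$ no cap younger than $s_1$ lies at bounded distance from $y_i$. Lemma \ref{vol} and Shi's estimates now show that $Z$ is smooth. The inequality $\sigma\geq L^{-m}|\Rm|$ on $Z\times\R$ says that $Z$ is PIC1 pinched. By (P1), $Z$ is compact.

Hence the limit extends back to a smooth complete flow of bounded curvature, for a time which depends only on a lower bound for the volumes of unit balls in $Z$. The extension has two ends and $\Ric\geq0$, so it is again a product $Z(t)\times\R$. We repeat this, and let $(-s_*,0]$ be the maximal interval obtained.

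Suppose that $s_*<\infty$. Distances in $Z(t)$ decrease with $t$, so (P2) applies at a fixed scale to $Z$ minus a point. It gives $|\Rm|\leq C+C/(t+s_*)$. By Lemma 8.3(b) in \cite{P1} the diameter of $Z(t)$ is bounded, and $\vol Z(t)\geq\vol Z(0)$. So the volumes of unit balls are uniformly bounded below, and the limit extends beyond $-s_*$, a contradiction.

Thus $Z(t)$ is ancient, and it is round by (P3). At time $0$ it has curvature $1$, since $r(y_i)=1$. So $y_i$ is the center of a $\delta$-neck for large $i$, which is a contradiction. \hfill$\Box$

\begin{thm}\label{flow}
For $\Lambda,\delta,D$ as above and all small $h$ there is an $(h,\delta)$-surgical solution on $[0,1]$ with $|\Rm|\leq2D^2h^{-2}$, such that $r<Dh$ on every removed component.
\end{thm}

\noindent{\bf Proof}. Run the flow until $\max|\Rm|=2D^2h^{-2}$. Cut necks as long as Proposition \ref{neck} applies. This process stops, because each cut removes a definite volume. Then remove the components on which $r\leq h/D$ somewhere. What remains has $|\Rm|\leq D^2h^{-2}$, so the flow continues for a time at least $ch^2/D^2$, and we repeat. \hfill$\Box$

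\section{Separating a compact set from infinity}

\begin{prop}\label{sep}
Let $M$ be as in Theorem \ref{t2}, with $N(n,\alpha)$ large. Every compact set $K\subset M$ lies in an open set diffeomorphic to $\mathcal O\setminus F$, where $\mathcal O$ is a closed connected PIC orbifold and $F$ is a finite set containing its singular points.
\end{prop}

\noindent{\bf Proof}. We may assume that $K$ is connected. Let $\rho$ be a large power of $4$, and put
\[
L=\rho^{3+3\alpha},\qquad\nu=L^{-m-2},\qquad l=\rho^{1/4},\qquad q=(3+3\alpha)(m+2)+4\alpha+1 .
\]

\emph{Step 1. The initial metric.} Since $|\Rm|\leq CR$, for large $j$ there are cutoffs $\chi_j$, equal to $0$ for $d\leq2^j$ and to $1$ for $d\geq2^{j+1}$, with
\[
|\nabla\chi_j|\leq C2^{-j},\qquad|\nabla^2\chi_j|\leq C2^{j(\alpha-1)},\qquad C=C(n,\alpha).
\]
They are obtained by smoothing $d$ at scale $c2^{-j\alpha}$ in the local covers given by the exponential map, which needs no injectivity radius bound \cite{CG}. Take $\log u$ to be a constant plus a finite sum $\sum c_j\chi_j$, with $|c_j|\leq C(n,\alpha)$, such that
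\[
u^{-2}=\rho^{\alpha+1}\ \ (d\leq\sqrt\rho),\qquad u^{-2}=\rho^{\alpha-1}\ \ (\rho\leq d\leq2\rho),\qquad u^{-2}=\rho^{q}\ \ (d\geq\rho^2),
\]
with intermediate values in between. In orthonormal frames the curvature of $u^{-2}g$ is $u^2(\Rm+O(d^{\alpha-1}))$. We choose $N\geq4n$ so large that $\sigma(u^{-2}g)\geq\frac12u^2\sigma(g)$. This is the only condition on $N$. For large $\rho$ the new metric satisfies
\begin{gather*}
|\Rm|\leq L\ \text{ and }\ \sigma\geq|\Rm|/L\quad(d\leq\rho^2),\\
R\geq1/L\quad(d\leq2\rho),\qquad R\geq4n\quad(\rho\leq d\leq2\rho).
\end{gather*}

Let $X$ be the double of a smooth compact domain whose interior contains $\{d\leq6\rho^2\}$. Extend $g$ from that set to $X$ arbitrarily, and extend $u$ as a constant. Replace $u$ by $(1-\chi_j+s\chi_j)u$, where $2^j=\rho^2$ and $s>0$ is very small, and put $g_0=u^{-2}g$. (Compare the conformal completion in \cite{Ho}.) For $\rho^2\leq d\leq2\rho^2$ the curvature of $g_0$ is at most
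\[
C(u^2|\Rm_g|+u|\nabla^2u|+|\nabla u|^2)\leq C\rho^{4\alpha-q}\leq\nu/m .
\]
Farther out it is at most $\nu/m$ if $s$ is small. So the curvature of $(X,g_0)$ lies in $\mathcal F_0$.

Fix a compact neighborhood $K'$ of $K$, independent of $\rho$, and let $K''=X\setminus\{d<5\rho^2\}$. Choose $\varphi_0$ equal to
\[
-10l\ \text{ on } K,\quad -l\ \text{ on }\{d\leq\rho\}\setminus K',\quad l\ \text{ on }\{2\rho\leq d\leq4\rho^2\},\quad 10l\ \text{ on } K'',
\]
with intermediate values in between. The three transition regions have $g_0$-width at least $c\sqrt\rho$, so we can achieve $|\nabla\varphi_0|\leq c_0$.

We check \eqref{init} with $A=e^{3l}$ and with $\eta\to0$ as $\rho\to\infty$. By volume comparison for $g$, the unit balls of $g_0$ have volume at least $\exp(-\rho^C)$, uniformly for small $s$. The resulting Sobolev inequality gives $\mu(g_0,\tau)\geq-\rho^{C}$ for $\tau\leq2$. Each of the sets $\{\varphi_0<-l\}$ and $\{\varphi_0>l\}$ lies in an arbitrarily large rescaling of a fixed closed manifold, and $\mu\to0$ as $\tau\to0$ on a closed manifold (\cite{P1}, 3.1). So $W(v,\tau)\geq-\eta$ for $v$ supported in $\{|\varphi_0|>l\}$. Split an arbitrary $v$ by two cutoffs whose squares add up to $1$, and which vary only where $\frac32l\leq|\varphi_0|\leq2l$. This gives
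\[
W(v,\tau)\geq-\eta-(\rho^{C}+C)\int_{|\varphi_0|\leq2l}v^2 ,
\]
and \eqref{init} follows. We now take the solution of Theorem \ref{flow}, with $\Lambda\geq\rho$.

\emph{Step 2. The sets $K$ and $K''$ are never touched.} This is a version of Perelman's pseudolocality argument (\cite{P1}, \S10). By Proposition \ref{ent},
\begin{equation}\label{small}
W(v,\tau)\geq-\eta'\quad\text{if } \mathrm{supp}\,v\subset\{|\varphi|\geq4l\}\text{ and }\Lambda h^2\leq\tau\leq1,
\end{equation}
where $\eta'\to0$ as $\rho\to\infty$. On the middle half of a neck, for $-\Lambda\leq s\leq0$, we have $|\nabla\varphi|\leq1$ and $|\partial_t\varphi|\leq C/h$. So $\varphi$ varies there by at most $C(\delta)h$. Comparing \eqref{cyl} with \eqref{small}, we see that no cut meets $\{|\varphi|\geq5l\}$.

We use a Bernstein estimate. If the set $\{|\varphi-\varphi(x,t)|\leq a\}$ has no cuts and satisfies $|\Rm|\leq a^{-2}$ during $[t-a^2,t]$, then
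\begin{equation}\label{bern}
|\partial_t\varphi|(x,t)\leq C(n)/a .
\end{equation}
Indeed, $G=(8+|\nabla\varphi|^2)|\nabla^2\varphi|^2$ satisfies $(\partial_t-\Delta)G\leq-cG^2+C|\Rm|^2$, and a function of $\varphi$ serves as a cutoff.

We also use the standard gap property. For some $\eta_0(n)>0$, there is no complete flow on $[-\frac18,0]$ with $|\Rm|\leq4$, with $|\Rm|=1$ somewhere at time $0$, and with $\mu(g(t),\tau)\geq-\eta_0$ for all $t$ and all $\tau\leq1$. For the entropy bound excludes singular points and collapse. In a limit as $\eta_0\to0$ the conjugate heat kernels would have $W\equiv0$. The limit would then be a shrinking soliton with bounded curvature at its singular time, and hence flat.

We claim that $t|\Rm|\leq1$ on $\{|\varphi|\geq8l\}$, if $\rho$ is large and then $h$ is small. Otherwise start at a point $(x,t)$ of this set with $Q=|\Rm|(x,t)>1/t$. If the set
\[
\{(x',t'):\ t/2\leq t'\leq t,\ |\varphi(x',t')|\geq|\varphi(x,t)|-\tfrac12lQ^{-1/4}\}
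\]
contains a point with $|\Rm|>4Q$, move to that point and repeat. We end at a point with $Q>1/t$ whose set lies in $\{|\varphi|\geq6l\}$ and has $|\Rm|\leq4Q$. Rescale by $Q$. By \eqref{bern}, the set contains a backward parabolic neighborhood of radius $clQ^{1/4}$ and duration $\min(Qt/4,clQ^{1/4})$.

Fix $\rho$ with $\eta'\leq\eta_0$, and suppose that $Q\geq1/h$ along a sequence $h\to0$. Then $t\geq c/L$. Since $Qh^2\leq2D^2$, \eqref{small} holds for rescaled $\tau\in[2\Lambda D^2,Q]$. We get a complete ancient limit of bounded geometry with $\mu\geq-\eta_0$ for all large $\tau$. By the monotonicity of $\mu$ (cf. \cite{CTY}) this holds for all $\tau$, contradicting the gap property. So $Q<1/h$ once $h$ is small in terms of $\rho$. Now let $\rho\to\infty$ with $\Lambda h\to0$. The limit has $\mu\geq0$ for all $\tau\leq1$, again a contradiction. This proves the claim.

By \eqref{bern} we now have $|\partial_t\varphi|\leq C/\sqrt t$ on $\{|\varphi|\geq9l\}$. So $\varphi\leq-9l$ on $K$ and $\varphi\geq9l$ on $K''$ at all times, and no cut meets these sets. On them $r\geq\sqrt t$, and surgery occurs only for $t\geq c/L$. So their components are never removed.

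\emph{Step 3. Separation.} Let $\tilde R=R+2m\nu>0$ and
\[
H=\frac1{2n}-\frac tn+H_1,\qquad H_1=2e^{2t}\Big(\frac L{1+e^{l+\varphi}}+\frac{\nu^{-1}}{1+e^{l-\varphi}}\Big).
\]
We claim that $1/\tilde R<H$. This holds at $t=0$ by Step 1. Cuts preserve it by Lemma \ref{basic}(b), because $\varphi_+=\varphi$ for $z\leq z_1$ and $\varphi_+$ takes only values which $\varphi$ takes on the neck. Along smooth flows,
\[
(\partial_t-\Delta)H\geq-\frac1n+H_1,\qquad(\partial_t-\Delta)\frac1{\tilde R}\leq-\frac{2R^2}{n\tilde R^2}.
\]
At a first point of equality, either $\tilde R\geq\frac12$ and the last expression is less than $-\frac1n$, or $H>2$ and $H_1>1$. Both cases contradict the maximum principle.

At $t=1$ we would have $H<0$ at a zero of $\varphi$, since $e^l$ exceeds every power of $\rho$. So $\varphi$ has no zeros. The component $\mathcal O$ containing $K$ therefore lies in $\{\varphi<0\}$ and misses $K''$. On $\mathcal O$ the claim gives $R\geq c/L$. Hence $\sigma\geq cL^{-m-1}-m\nu>0$ there, by Proposition \ref{pinch}(b).

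After a cut, the complement of the two tips embeds in the previous orbifold by a map which is the identity off the caps. Composing these maps, we embed the final time slice minus a finite set in $X$, by the identity on $K\cup K''$. The image of the punctured $\mathcal O$ contains $K$ and lies in $X\setminus K''\subset M$. \hfill$\Box$

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

Different compact sets are treated by different flows, so the resulting decompositions have to be made compatible. We use Siebenmann's open collar theorem \cite{Si}. Let $W$ be a smooth connected one-ended manifold of dimension at least $5$ with compact boundary. If $\partial W\to W$ is a homotopy equivalence, and the fundamental group at infinity is stable and maps isomorphically to $\pi_1W$, then $W\cong\partial W\times[0,\infty)$. This applies to an $h$-cobordism minus one boundary component, and to a one-sided infinite chain of $h$-cobordisms.

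A \emph{block} is a spherical orbifold with small open balls removed around all its singular points and finitely many regular points. A manifold is \emph{standard} if it is a locally finite union of blocks, glued as in an orbifold connected sum. By Theorem \ref{compact}, the open sets in Proposition \ref{sep} are standard. Covering spaces of a standard manifold are standard. Its universal cover is a tree of punctured spheres, so compact subsets of the universal cover embed in $\Sp^n$.

A finite orbifold connected sum of spherical orbifolds is a connected sum, at regular points, of spherical orbifolds and closed elementary manifolds (\cite{Hu23}, Theorem 3.3). A singular spherical orbifold minus its singular points is elementary (\cite{CTZ}, Lemma 5.2; \cite{Hu22}, Section 2). So the interior of a finite connected union of blocks has the following form:
\begin{equation}\label{fin}
\text{a finite connected sum of elementary manifolds, minus a finite set.}
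\end{equation}
Below, a \emph{space form} is a hypersurface diffeomorphic to some $\Sp^{n-1}/\Gamma$.

\begin{lem}\label{inj}
A space form embedded in a standard manifold is $\pi_1$-injective.
\end{lem}

\noindent{\bf Proof}. Otherwise some $\Sigma=\Sp^{n-1}/\Gamma$ with $\Gamma\neq1$ embeds in $\Sp^n$ and divides it into two sides $U_1,U_2$. Then $\Sigma$ is orientable, so $n\geq6$ is even. Let $p$ be the least prime dividing $|\Gamma|$. The $p$-primary cohomology of $\Gamma$ has a period $e\in\{2,4\}$ dividing $n$ \cite{Sw}. So for $0<je<n$ the $p$-part of $H^{je}(\Sigma;\mathbb Z)$ is a nontrivial cyclic group, generated by the $j$-th power of one class $x$. In these degrees $H^*(\Sigma)=H^*(U_1)\oplus H^*(U_2)$. Hence $x$ and its powers come from one side, say $U_1$, and $H^{n-e}(U_2)$ has no $p$-torsion. By Alexander duality this group has the same torsion as $H^e(U_1)$, a contradiction. \hfill$\Box$

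\begin{lem}\label{piece}
Let $Y$ be a compact connected domain in a standard manifold, bounded by space forms. Then the interior of $Y$ has the form \eqref{fin}.
\end{lem}

\noindent{\bf Proof}. Pass to the cover $V$ corresponding to $\pi_1Y$. By Lemma \ref{inj} and van Kampen's theorem, $V$ is obtained from $Y$ by attaching to each boundary component $\Sigma$ a manifold $V_\Sigma$ with boundary $\Sigma$ and with the same fundamental group $\Gamma$. Let $\Omega\subset V$ be a finite connected union of blocks whose interior contains $Y$. Put $W=\Omega\cap V_\Sigma$. Its boundary is $\pi_1$-injective, so $\pi_1W=\Gamma$. Its universal cover is a domain in $\Sp^n$ bounded by spheres, and has the homology of a sphere with holes.

Suppose that $\Gamma\neq1$. A nontrivial deck transformation which preserves exactly $i$ boundary spheres has Lefschetz number $2-i$, so $i=2$. Let $\Gamma_k$ be the fundamental groups of the components of $\partial W\setminus\Sigma$. Counting invariant spheres gives
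\[
\sum_k(1-|\Gamma_k|^{-1})=1-|\Gamma|^{-1}.
\]
So one of these components, say $\Sigma'$, has group $\Gamma$, and the others are spheres. If $\Gamma=1$, remove one more small ball from $W$ and let $\Sigma'$ be its boundary.

Fill in the boundary spheres of $W$ other than $\Sigma$ and $\Sigma'$ with the balls that were removed from the blocks. This turns $W$ into an $h$-cobordism from $\Sigma$ to $\Sigma'$. Doing so for every $\Sigma$ turns $\Omega$ into another finite union of blocks. By the open collar theorem its interior is diffeomorphic to that of $Y$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}}. By Proposition \ref{sep}, $M$ is exhausted by compact connected domains $\Omega_i\subset\mathrm{int}\,\Omega_{i+1}$, each bounded by space forms and contained in a standard open set. Their boundaries divide $M$ into domains $Y$ to which Lemma \ref{piece} applies. In \eqref{fin} we regard each end with spherical cross section as a deleted point. Collect the connecting spheres in all the $Y$, small spheres around the deleted points, and the spherical components of the $\partial\Omega_i$. This family is locally finite. Cutting along it and attaching balls expresses $M$ as a connected sum of manifolds $M_v$.

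Suppose that $M_v$ is noncompact. The remaining components of the $\partial\Omega_i$ divide it into compact pieces whose interiors are noncompact elementary manifolds. Such a piece either has connected boundary or is an $h$-cobordism. So $M_v$ consists of one piece together with one or two infinite chains of $h$-cobordisms. By the open collar theorem $M_v$ is diffeomorphic to the interior of that piece, and is elementary.

If $M_v$ is compact, apply Lemma \ref{piece} to $M_v$ minus slightly enlarged copies of the attached balls. It follows that $M_v$ is a finite connected sum of closed elementary manifolds and homotopy spheres.

Thus $M$ is obtained from a noncompact connected sum $M_0$ of elementary manifolds by adding homotopy spheres $\Sigma_a$ at a closed discrete set of points. Join these points to infinity by a locally finite family of disjoint proper rays. Along each ray use Mazur's swindle: the sum $\Sigma_a\#(-\Sigma_a)\#\Sigma_a\#\cdots$ can be bracketed so as to add either $\Sigma_a$ or nothing. Hence $M$ is diffeomorphic to $M_0$. \hfill$\Box$

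\medskip
\noindent{\bf Proof of Theorem \ref{t1}}. Rescale so that $\sigma_0=N(n,1)$, and apply Theorem \ref{t2} with $\alpha=1$. We may take $\varepsilon(n)=\frac12N(n,1)^{-2}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t3}} (cf. Lemma 3.1 in \cite{CW}). The product $\hat g$ on $\mathbb H^2\times\Sp^{n-2}$ is conformally flat, with Schouten tensor $\frac12(g_{\Sp}-g_{\mathbb H})$. So a frame spanning a $4$-plane $V$ has isotropic curvature $2(2-\tau)$, where $\tau=\mathrm{tr}_Vg_{\mathbb H}\leq2$. Let $F$ be a function on $\mathbb H^2$ whose Hessian has eigenvalues in $[-1,1]$. Then $\mathrm{tr}_V\nabla^2F\leq\Delta F+2-\tau$, and hence
\[
\sigma(e^{2F}\hat g)\geq e^{-2F}(-2\Delta F-4|\nabla F|^2).
\]
Let $s$ be the distance from a point of $\mathbb H^2$, and let $y=6+\log\cosh s$. Then $\Delta y\geq1$, $|\nabla y|\leq1$ and $0\leq\nabla^2y\leq1$. Take $F=-\beta\log y$ with $\beta=\alpha/(1+\alpha)$. We obtain $\sigma\geq\beta y^{2\beta-1}$ and $R\leq Cy^{2\beta}$. The metric is complete, and $1+d$ is comparable to $y^{1-\beta}$. This gives the stated bounds.

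A simply connected connected sum of elementary manifolds is a sum of copies of $\Sp^n$ and $\Sp^{n-1}\times\R$ along a tree, and has $H_{n-2}=0$. So $\R^2\times\Sp^{n-2}$ is not such a sum. \hfill$\Box$

\medskip
\noindent{\bf Remark}. For the converse of Theorem \ref{t1}, use the construction of Micallef and Wang \cite{MW} to turn each attaching point of a summand $M_v$ into a round cylindrical end. In a noncompact summand, first space these points out along one line, so that the same deformation serves for all of them. Scale down, and let the radii of the new ends grow slowly to $1$. This gives a complete metric with $\sigma\geq1$ and $R\leq K_v$, for some constant $K_v\geq1$. Join adjacent summands $M_v,M_{v'}$ by unit cylinders of length $K_v+K_{v'}$. The resulting metric is complete, with $\sigma\geq1$ and $R\leq C+d$.

\end{document}
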